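\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[The range of Ohtsuki's invariants]
{The Range of Ohtsuki's Invariants of\\ Integral Homology 3-Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$ we determine the set of values of Ohtsuki's invariants
$(\lambda_1,\dots,\lambda_n)$ on integral homology 3-spheres. When
$\lambda_1,\dots,\lambda_{n-1}$ are fixed, the values of $\lambda_n$ fill
exactly one explicit residue class. Its modulus is $6$, $24$, $48$ for
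$n=1,2,3$, and after that it is $96$ for even $n$ and $192$ for odd $n$. All
values are attained by $+1$-surgery on knots. The range was previously known
for $n\le6$. We also prove a divisibility conjecture of Suzuki on Habiro's
unified invariant.
\end{abstract}
\maketitle

\section{Introduction}

The $SU(2)$ quantum invariants of an oriented integral homology 3-sphere $M$
give rise to Ohtsuki's series \cite{O1}
$$\tau(M)=1+\sum_{n=1}^\infty\lambda_n(M)\,(q-1)^n .$$
Murakami \cite{Mu} showed that $\lambda_1=6\lambda_C$, where $\lambda_C$ is the
Casson invariant. Lin and Wang \cite{LW1} proved that $\lambda_2\in3\Z$ and
conjectured that $n!\,\lambda_n\in6\Z$. Their conjecture was settled by
Rozansky's theorem \cite{R} that all $\lambda_n$ are integers. The question
that remains is which integers occur, and we answer it for all $n$.

To state the answer, put $\br k=q^k-q^{-k}$, $\varphi=q-1+q^{-1}$ and
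$s=q^3-q$, and define Laurent polynomials
\begin{equation}\label{B}
\begin{aligned}
B_2&=\br2\br3\,\varphi, & B_3&=s\,\varphi\,B_2,\\
B_{2k}&=\br1^2\br2\br3\,(\varphi-1)^{k-2},\qquad & B_{2k+1}&=s\,B_{2k}
\qquad(k\ge2).
\end{aligned}
\end{equation}
Let
$$d_1=6,\quad d_2=24,\quad d_3=48,\quad d_{2k}=96,\quad d_{2k+1}=192
\qquad(k\geq2).$$
For $n\ge 2$, the expansion of $B_n$ at $q=1$ begins with $d_n(q-1)^n$.

\begin{theorem}\label{main}
\begin{enumerate}
\item For every integral homology 3-sphere $M$ there are unique integers
$a_1(M),a_2(M),\dots$ such that
$$\tau(M)=q^{6a_1(M)}\Bigl(1+\sum_{n=2}^\infty a_n(M)\,B_n\Bigr).$$
\item For every $n$ and every $(a_1,\dots,a_n)\in\Z^n$ there is an integral
homology 3-sphere $M$ with $a_k(M)=a_k$ for all $k\le n$. It can be obtained by
$+1$-surgery on a knot in $S^3$.
\end{enumerate}
\end{theorem}

Part (1) is proved in Section 6 and part (2) in Section 7. Since
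$\lambda_n-d_na_n$ is a polynomial in $a_1,\dots,a_{n-1}$, the theorem has the
following consequence.

\begin{corollary}\label{moduli}
Fix values of $\lambda_1,\dots,\lambda_{n-1}$ which are attained by some
homology 3-sphere. On the homology 3-spheres with these values, the set of
values of $\lambda_n$ is exactly one residue class modulo $d_n$.
\end{corollary}

For instance, $\lambda_2\equiv\binom{\lambda_1}{2}\pmod{24}$. We also obtain
the sharp analogue of the theorem of Lin and Wang for each single $\lambda_n$.

\begin{corollary}\label{single}
The sets of values of $\lambda_1,\lambda_2,\lambda_3$ and $\lambda_5$ are
$6\Z$, $3\Z$, $4\Z$ and $2\Z$, respectively. Every other $\lambda_n$ takes all
integer values.
\end{corollary}

The closest earlier result is due to Takata \cite{Ta}, who found a complete set
of relations for $(\lambda_1,\dots,\lambda_6)$ by determining the values of the
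LMO invariant up to degree 6 (see also \cite[Remark 3.13]{S}). We do not use
her computation. Before that, Lin and Wang \cite{LW2} had proved
$\lambda_1\equiv2\lambda_2\pmod{24}$. For arbitrary $n\geq2$, Habiro
\cite[Section 12]{H2} found congruences which determine $\lambda_n$ modulo $12$
from the preceding coefficients. Suzuki \cite[Conjecture 3.9]{S} conjectured a
divisibility property which would raise $12$ to $24$, and proved it for
manifolds related by surgeries on Bing doubles. We prove her conjecture in
Corollary \ref{suzuki}.

Our starting point is Habiro's observation that information at roots of unity
of small order yields congruences. Two further pieces of such information are
needed. The first is that the Taylor coefficients of the unified invariant at
$q=-1$ are finite type invariants, with the weight system of
$\mathfrak{so}(N)$ at $N=-1$. This determines the first three of them in terms
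of $\lambda_1,\lambda_2,\lambda_3$. The second is that the eighth quantum
invariant is real up to a known power of $i$. To show that there are no more
congruences, we use surgeries along two families of graphs to control the
expansions at $q=1$ and $q=-1$ at the same time.

\section{The unified invariant}

This section fixes notation and recalls the results of Habiro that we use. A
\emph{homology sphere} is an oriented integral homology 3-sphere. An \emph{ASL}
is a link in $S^3$ whose pairwise linking numbers vanish. It is \emph{unit
framed} if all framings are $\pm1$. The result of surgery on a framed link $L$
is $S^3_L$, and the result of $+1$-surgery on a knot $K$ is $S^3_{K,1}$. We
write
$$\hbar=q-1,\qquad \zeta=e^{2\pi i/8},\qquad
(x)_k=(1-x)(1-xq)\cdots(1-xq^{k-1}).$$
The Habiro ring is $\widehat{\Z[q]}=\varprojlim\Z[q]/((q)_k)$. Its elements
have values and Taylor expansions at all roots of unity.

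\begin{theorem}[Habiro \cite{H2}]\label{habiro}
There is an invariant $J_M\in\widehat{\Z[q]}$ of homology spheres with the
following properties.
\begin{enumerate}
\item Its value at $e^{2\pi i/r}$ is the quantum invariant $\tau_r(M)$, and its
Taylor expansion at $q=1$ is $\tau(M)$.
\item It is multiplicative under connected sum, and reversing the orientation
replaces $q$ by $q^{-1}$.
\item $q^{-\lambda_1(M)}J_M-1$ is divisible by $(q-1)(q^2+1)(q^6-1)$.
\end{enumerate}
\end{theorem}

Let $V_\nu$ be the irreducible $\nu$-dimensional representation of quantum
$\mathfrak{sl}_2$. The colored Jones polynomial
$J_L(V_{\nu_1},\dots,V_{\nu_m})$ is normalized so that the 0-framed unknot has
the value $[\nu]=(q^{\nu/2}-q^{-\nu/2})/(q^{1/2}-q^{-1/2})$, and raising a
framing by one multiplies it by $q^{(\nu^2-1)/4}$. It extends multilinearly to
the representation ring. A product of colors corresponds to parallel copies of
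a component, and the color $1=V_1$ deletes the component.

We use Habiro's surgery formula in the form given by Beliakova, Blanchet and
Le. Put
$$b_k(\nu)=\frac{(1-q)\,(q^{1+\nu})_k\,(q^{1-\nu})_k}{(q^{k+1})_{k+1}},\qquad
\omega_{-1,k}=1,\qquad \omega_{1,k}=(-1)^kq^{-k(k+3)/2}.$$
For $f=\pm1$, let $\mathcal L_f$ be the $\Q(q)$-linear map on Laurent
polynomials in $q^\nu$ that sends $q^{a\nu}$ to $q^{-fa^2}$.

\begin{theorem}[\cite{H2}, {\cite[Sections 1 and 4]{BBL}}]\label{cyclo}
Let $L$ be a 0-framed ASL with $m$ components. There are
$C_{\mathbf k}\in\Z[q^{\pm1}]$, indexed by $\mathbf k\in\Z_{\ge0}^m$ and
divisible by $(q^{k+1})_{k+1}/(1-q)$ where $k=\max k_j$, such that
\begin{equation}\label{exp1}
\frac{J_L(V_{\nu_1},\dots,V_{\nu_m})}{[\nu_1]\cdots[\nu_m]}
=\sum_{\mathbf k}C_{\mathbf k}\prod_{j=1}^m b_{k_j}(\nu_j).
\end{equation}
If $M$ is obtained by surgery on $L$ with framings $f_j=\pm1$, then
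$J_M=\sum_{\mathbf k}C_{\mathbf k}\prod_j\omega_{f_j,k_j}$. Moreover,
\begin{equation}\label{laplace}
\mathcal L_f\bigl((q^\nu+q^{-\nu}-2)\,b_k(\nu)\bigr)
=\omega_{f,k}\,\mathcal L_f(q^\nu+q^{-\nu}-2).
\end{equation}
\end{theorem}

For $\e=\pm1$ we substitute $q=\e e^h$ in the Taylor expansion at $\e$ and
write
$$J^\e(M)=J_M(\e e^h)=\exp\Bigl(\sum_{k\ge1}c^\e_k(M)\,h^k\Bigr)\in\Q[[h]].$$
The constant term is 1 by Theorem \ref{habiro}(3), and $c_1^+=\lambda_1$.

\begin{example}\label{poincare}
For the Poincar\'e sphere $P$, given by $-1$-surgery on the left-handed
trefoil, one has $J_P=\sum_{k\ge0}q^k(q^{k+1})_{k+1}/(1-q)$ \cite{BBL}. Modulo
$h^4$, the terms with $k\le3$ contribute to $J^+$ and those with $k\le6$ to
$J^-$. Term by term,
\begin{align*}
J^+(P)&\equiv1-(6h+18h^2+30h^3)+(60h^2+450h^3)-840h^3\\
&=1-6h+42h^2-420h^3,\\
J^-(P)&\equiv1+(2h+6h^2+\tfrac{34}3h^3)-(8h+60h^2+\tfrac{790}3h^3)\\
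&\qquad-(48h^2+648h^3)+(192h^2+4032h^3)+1920h^3-7680h^3\\
&=1-6h+90h^2-2628h^3.
\end{align*}
So $(c_1^+,c_2^+,c_3^+)=(-6,24,-240)$ and $(c_1^-,c_2^-,c_3^-)=(-6,72,-2160)$.
\end{example}

\section{Links colored by the adjoint representation}

Let $X=V_3$. For odd $\nu$ we have $V_\nu=S_\nu(X)$, where $S_\nu\in\Z[X]$ is
defined by
\begin{equation}\label{S}
S_\nu(e^t+1+e^{-t})=\frac{\sinh(\nu t/2)}{\sinh(t/2)}.
\end{equation}

Let $D_L(a,z)\in\Z[a^{\pm1},z^{\pm1}]$ be the Dubrovnik form of the Kauffman
polynomial of a framed link. It satisfies $D_\emptyset=1$ and
$D_{L_+}-D_{L_-}=z(D_{L_0}-D_{L_\infty})$. A positive kink multiplies it by
$a$, and a split trivial circle multiplies it by $1+(a-a^{-1})/z$. Since $X$ is
the vector representation of $\mathfrak{so}(3)$, we have \cite{Tu}
\begin{equation}\label{kauffman}
J_L(X,\dots,X)=D_L(q^2,\,q-q^{-1}).
\end{equation}

\begin{lemma}\label{real}
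If all framings of $L$ are even and all $\nu_j$ are odd, then the value of
$J_L(V_{\nu_1},\dots,V_{\nu_m})$ at $q=\zeta$ is real.
\end{lemma}

\begin{proof}
Each color is an integer polynomial in $X$, and parallels of $L$ again have
even framings. So we may assume that all colors are $X$. The value is then
$D_L(i,i\sqrt2)$, whose complex conjugate is $D_L(-i,-i\sqrt2)$. The defining
relations show that $D_L(-a,-z)=(-1)^cD_L(a,z)$ for a blackboard framed diagram
with $c$ crossings. Here $c$ has the parity of the writhe. The writhe is the
sum of the framings plus twice the sum of the linking numbers, which is even.
\end{proof}

Next we turn to Jacobi diagrams \cite{BN}. The degree of a diagram is half its
number of vertices. Let $W_N$ be the weight system of $\mathfrak{so}(N)$ with
the form $\frac12\operatorname{tr}(xx')$, every circle carrying the vector
representation. Its value on a diagram is a polynomial in $N$, so it is defined
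for all $N$. A circle without legs contributes the factor $N$, and a circle
with one leg gives $0$. A circle with two legs may be removed, and its legs
joined, at the cost of a factor $2$.

Let $Z(L)=\sum_dZ_d(L)$ be the framed Kontsevich integral, with
$Z(\emptyset)=1$. Le and Murakami \cite{LM1,LM2} proved that
$$D_L(e^{(N-1)x},\,e^x-e^{-x})=\sum_d(2x)^d\,W_N(Z_d(L)).$$
Each coefficient is a polynomial in $N$, so the identity holds for all $N$.
\emph{Whenever a sign $\e$ is given, we put}
$$q=\e e^h,\qquad N=1+2\e,\qquad y=X-N .$$
With $x=\e h$ we have $e^{(N-1)x}=q^2$ and $e^x-e^{-x}=q-q^{-1}$ for both
signs. Hence \eqref{kauffman} gives
\begin{equation}\label{weights}
J_L(X,\dots,X)=\sum_d(2\e h)^d\,W_N(Z_d(L)).
\end{equation}

\noindent{\it Remark:} $W_{-1}$ is the weight system of $\mathfrak{osp}(1|2)$.
The case $\e=-1$ of \eqref{weights} reflects the known relation between quantum
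$\mathfrak{osp}(1|2n)$ and quantum $\mathfrak{so}(2n+1)$ under $q\mapsto-q$
\cite{Zh}.

\medskip

We need two standard properties of $Z$ \cite{LM2,HM,BGRT}. First, deleting a
component of $L$ amounts to discarding all diagrams with a leg on it. Second,
for a 0-framed ASL,
\begin{equation}\label{grouplike}
Z(L)=\chi\bigl(\exp(T_L+R_L)\bigr),\qquad
T_L=\sum_{j<k<l}\mu_{jkl}\,Y_{jkl}.
\end{equation}
Here legs are labelled by components, the product is disjoint union, and $\chi$
attaches the legs to the circles, averaging over all orders. The $\mu_{jkl}$
are Milnor's triple linking numbers and $Y_{jkl}$ is the suitably oriented
tripod with labels $j,k,l$. The series $R_L$ consists of connected diagrams
other than struts and tripods.

Below, $O(h^t)$ denotes a series with no term of exponent less than $t$, and
$|\mathbf k|=\sum k_j$.

\begin{lemma}\label{order}
Let $L$ be a 0-framed ASL with $m$ components, and let $\e=\pm1$.
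\begin{enumerate}
\item $J_L(y^{k_1},\dots,y^{k_m})=O(h^{4|\mathbf k|/3})$.
\item If $m=3n$, the coefficient of $h^{4n}$ in $J_L(y,\dots,y)$ is
$2^{4n}W_N(\chi(D))$, where $D$ is the part of $T_L^{2n}/(2n)!$ in which every
label occurs exactly twice.
\end{enumerate}
\end{lemma}

\begin{proof}
Parallels of $L$ are 0-framed ASL's, so in (1) we may assume that all $k_j=1$.
Expand $J_L(X-N,\dots,X-N)$ over the sublinks of $L$ and apply
\eqref{weights}. A circle without legs then contributes $N-N=0$. So
$J_L(y,\dots,y)$ is the part of the right side of \eqref{weights} that comes
from diagrams with legs on every circle. Circles with one leg give zero, so
only diagrams with at least two legs on every circle remain.

A connected diagram of degree $d\ge2$ has at most $d+1\le 3d/2$ legs, and it
has $3d/2$ legs only if it is a tripod. By \eqref{grouplike}, each remaining
diagram therefore has degree at least $\frac23\cdot2m$. Equality holds only for
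a union of tripods with exactly two legs on each circle. This proves both
parts.
\end{proof}

Two families of connected trivalent graphs will be used, with vertices oriented
by a planar embedding. Replacing a vertex by a triangle raises the degree by
one. Let $\Theta_n$ $(n\ge1)$ be obtained from the theta graph by $n-1$ such
replacements. Let $Q_n$ $(n\ge4)$ be obtained from the edge graph of the cube
by $n-4$ such replacements. Both have degree $n$.

\begin{lemma}\label{values}
We have
\begin{align*}
W_3(\Theta_n)&=6, & W_{-1}(\Theta_n)&=2\,(-3)^n,\\
W_3(Q_n)&=24, & W_{-1}(Q_n)&=1008\,(-3)^{n-4}.
\end{align*}
\end{lemma}

\begin{proof}
We compute $W_N$ for large $N$. The Casimir element of
$\mathfrak g=\mathfrak{so}(N)$ acts on the representation with partition $\pi$
by $C_\pi=\sum_j\pi_j(\pi_j+N-2j)$. In particular $C_{\mathfrak g}=2(N-2)$. The
theta graph has weight $C_{\mathfrak g}\dim\mathfrak g=N(N-1)(N-2)$, and
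inserting a triangle multiplies a weight by $C_{\mathfrak g}/2=N-2$. This gives
the values on $\Theta_n$.

The cube is a closed ladder with four rungs. Its weight is the trace of $t^4$
on $\mathfrak g\otimes\mathfrak g$, where the rung $t$ acts on the summand
$\pi$ by $C_{\mathfrak g}-C_\pi/2$. The summands are $\emptyset$, $(1^2)$,
$(2)$, $(1^4)$, $(2^2)$ and $(2,1^2)$, each occurring once. The eigenvalues are
$2N-4$, $N-2$, $N-4$, $4$, $-2$ and $0$. Multiplying by the dimensions, we get
\begin{multline*}
W_N(Q_4)=(2N-4)^4+(N-2)^4\binom N2+(N-4)^4\,\frac{(N-1)(N+2)}2\\
+4^4\binom N4+2^4\,\frac{N(N+1)(N+2)(N-3)}{12}.
\end{multline*}
This is $16+3+5=24$ at $N=3$, and $1296+81-625+256=1008$ at $N=-1$.
\end{proof}

\section{The expansions at $q=1$ and $q=-1$}

Here we show that the coefficients of $J^\e$ are of finite type and compute
their leading behavior. For $\e=1$ this is due to Kricker and Spence \cite{KS}
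and Ohtsuki \cite{O3}. We treat both signs together because we must compare
them on the same manifolds. The first step is a cabling formula of the kind
used for $\e=1$ in \cite{O1,LW1}.

\begin{lemma}\label{cabling}
Fix $\e=\pm1$. There are $\alpha_{f,k}\in\Q[[h]]$ for $f=\pm1$ and $k\ge0$,
with
$$\alpha_{f,0}\equiv1,\qquad \alpha_{f,1}\equiv-\e f/4\pmod h,$$
such that the following holds. If $L$ is a 0-framed ASL and $M$ is obtained by
surgery on $L$ with framings $f_j=\pm1$, then
\begin{equation}\label{cable}
J^\e(M)=\sum_{\mathbf k}h^{-|\mathbf k|}J_L(y^{k_1},\dots,y^{k_m})
\prod_{j=1}^m\alpha_{f_j,k_j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal R_m=\Q[u_1,\dots,u_m][[h]]$ and $\mathcal R=\Q[u][[h]]$, with the
$h$-adic topology. By substituting $u_j=h\nu_j^2$, we regard an element of
$\mathcal R_m$ as a $\Q[[h]]$-valued function of \emph{odd} positive integers
$\nu_j$. This function determines the element, since distinct monomials in
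$h,u_j$ become distinct monomials in $h,\nu_j$. We shall expand the left side
of \eqref{exp1} in $\mathcal R_m$ in two ways and apply the same linear
functional to both expansions.

For odd $\nu$ we have $q^{a\nu}+q^{-a\nu}=2\e^a\cosh(ah\nu)$, which lies in
$2\e^a+h\mathcal R$. Hence
$$(1-q^{j+\nu})(1-q^{j-\nu})=q^j(q^j+q^{-j}-q^\nu-q^{-\nu})$$
lies in $\mathcal R$, and it lies in $h\mathcal R$ if $\e^j=\e$. The number of
such $j$ in $[1,k]$ is $k$ for $\e=1$ and $\lceil k/2\rceil$ for $\e=-1$. In
both cases this is exactly the order of $(q^{k+1})_{k+1}/(1-q)$ at $h=0$.
Therefore $b_k\in\mathcal R$. Since $C_{\mathbf k}\to0$, the right side of
\eqref{exp1} converges to an element $F$ of $\mathcal R_m$.

Let $G_f:\mathcal R\to\Q[[h]]$ be the continuous $\Q[[h]]$-linear map with
$G_f(u^k)=(-f)^k(2k)!/k!$. Then
$$G_f(q^{a\nu}+q^{-a\nu})=2\e^ae^{-fa^2h}=2q^{-fa^2},$$
so $G_f$ agrees with $\mathcal L_f$ on symmetric Laurent polynomials in
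$q^\nu$. Let $\rho\in\mathcal R$ be $q^\nu+q^{-\nu}-2$ divided by $h$ if
$\e=1$, and divided by $-4$ if $\e=-1$. Modulo $h$ we have $\rho\equiv u$ in
the first case and $\rho\equiv1$ in the second. So $G_f(\rho)$ is invertible,
and we can put
$$I_f(g)=G_f(\rho g)/G_f(\rho).$$
By \eqref{laplace}, $I_f(b_k)=\omega_{f,k}$. Theorem \ref{cyclo} now gives
\begin{equation}\label{integral}
J^\e(M)=(I_{f_1}\otimes\dots\otimes I_{f_m})(F).
\end{equation}
Note that $I_f(1)=1$. Modulo $h$, $I_f(u)$ is $-6f$ for $\e=1$ and $-2f$ for
$\e=-1$.

For the second expansion, observe that $S_\nu(3)=\nu$ and $S_\nu(-1)=\pm1$ are
not zero, and write $S_\nu(X)=S_\nu(N)\sum_k\gamma_k(\nu)\,y^k$.
Differentiating \eqref{S} twice yields
$$(X-3)(X+1)S_\nu''+2XS_\nu'=\tfrac14(\nu^2-1)S_\nu .$$
As $(X-3)(X+1)=y(y+4\e)$, comparison of coefficients gives
$$\gamma_0=1,\qquad
\gamma_{k+1}=\frac{\nu^2-(2k+1)^2}{8(k+1)(N+2\e k)}\,\gamma_k .$$
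Thus $h^k\gamma_k\in\mathcal R$, and $h\gamma_1=(u-h)/(8N)$. Since
$[\nu]=S_\nu([3])$ and $[3]-N=O(h^2)$, the function
$$\kappa(\nu)=[\nu]/S_\nu(N)=\sum_k\gamma_k(\nu)\,([3]-N)^k$$
lies in $1+h\mathcal R$. By multilinearity,
$$F=\sum_{\mathbf k}h^{-|\mathbf k|}J_L(y^{k_1},\dots,y^{k_m})
\prod_{j=1}^m\frac{h^{k_j}\gamma_{k_j}(\nu_j)}{\kappa(\nu_j)},$$
and this sum converges in $\mathcal R_m$ by Lemma \ref{order}(1). Inserting it
into \eqref{integral}, we get \eqref{cable} with
$\alpha_{f,k}=I_f(h^k\gamma_k/\kappa)$. Modulo $h$ we have
$\alpha_{f,0}\equiv1$ and $\alpha_{f,1}\equiv I_f(u)/(8N)\equiv-\e f/4$.
\end{proof}

Let $\mathcal M$ be the $\Q$-vector space with the homology spheres as a basis.
Invariants are extended linearly to $\mathcal M$. For a unit framed ASL $L$,
put
$$[L]=\sum_{L'\subset L}(-1)^{\#L-\#L'}S^3_{L'}.$$
The elements $[L]$ with $\#L\ge m$ span the term $\mathcal F_m$ of Ohtsuki's
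filtration \cite{O2}.

Let $\Omega=\sum_k\Omega_k$ be the LMO invariant \cite{LMO}, where $\Omega_k$
is the part of degree $k$. It is multiplicative under connected sum, and
$\log\Omega(M)$ is a series of connected trivalent graphs. We use two results
about it. The second concerns surgery on $Y$-claspers \cite{H1,GGP} and is a
special case of the splitting formula in \cite{Ma}.

\begin{theorem}[\cite{Le}, \cite{Ma}]\label{lmo}
\begin{enumerate}
\item An element $x\in\mathcal M$ lies in $\mathcal F_{3n+1}$ if and only if
$\Omega_k(x)=0$ for $0\le k\le n$.
\item Let $Y_1,\dots,Y_{2n}$ be disjoint $Y$-claspers in a homology sphere $M$,
and let $M_I$ be the result of surgery on those with index in $I$. Then
$$\sum_I(-1)^{\#I}\,\Omega(M_I)=\pm\Delta+(\text{terms of degree}>n).$$
Here $\Delta$ is obtained by taking one tripod for each clasper and summing
over all ways of gluing the legs in pairs. Each pair joins two different
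tripods and is weighted by the linking number in $M$ of the two leaves.
\end{enumerate}
\end{theorem}

We also recall three elementary facts \cite{H1,GGP}. Surgery on a $Y$-clasper
preserves linking numbers and framings. It has no effect if some 0-framed leaf
bounds a disk whose interior misses all claspers and links present; we call
such a leaf \emph{trivial}. If the leaves are meridians of three distinct
components of an ASL, the surgery changes the triple linking number of these
components by $\pm1$ and changes no other triple linking number.

In the next two statements, $\Gamma$ is a connected trivalent graph of degree
$n$ in which no edge is a loop.

\begin{theorem}\label{finite}
Let $x\in\mathcal M$ and $\e=\pm1$.
\begin{enumerate}
\item If $\Omega_k(x)=0$ for $0\le k\le n$, then $J^\e(x)=O(h^{n+1})$.
\item If $\Omega(x)=\Gamma+(\text{terms of degree}>n)$, then
$$J^\e(x)=\pm(2\e h)^n\,W_{1+2\e}(\Gamma)+O(h^{n+1}),$$
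with a sign that depends neither on $x$ nor on $\e$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $L$ be an ASL with $m$ components and framings $f_j=\pm1$, and let
$L^0$ be the same link with zero framings. Summing \eqref{cable} over the
sublinks gives
\begin{equation}\label{alt}
J^\e([L])=\sum_{\mathbf k}h^{-|\mathbf k|}J_{L^0}(y^{k_1},\dots,y^{k_m})
\prod_{j=1}^m(\alpha_{f_j,k_j}-\delta_{k_j,0}).
\end{equation}
By Lemmas \ref{order} and \ref{cabling}, the term indexed by $\mathbf k$ has
order at least $|\mathbf k|/3+\#\{j:k_j=0\}$. This number is at least $m/3$,
with equality only for $\mathbf k=(1,\dots,1)$. So $J^\e=O(h^{n+1})$ on
$\mathcal F_{3n+1}$, and Theorem \ref{lmo}(1) applies.

(2) By (1), it suffices to treat a single $x$ whose LMO invariant begins with
$\pm\Gamma$. We use the construction of Garoufalidis and Ohtsuki \cite{GO},
expressed with claspers. Take a $+1$-framed unlink $U$ with one component for
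each of the $3n$ edges of $\Gamma$. For each vertex $v$, take a $Y$-clasper
whose leaves are meridians of the three components at $v$. Surgery on the
claspers in a set $I$ of vertices turns $U$ into a $+1$-framed ASL $L_I$ in
$S^3$. Put $x=\sum_I(-1)^{\#I}S^3_{L_I}$.

In $S^3_U$, two meridians of the same component have linking number $\pm1$, and
meridians of different components have linking number $0$. So $\Omega(x)$
begins with $\pm\Gamma$, by Theorem \ref{lmo}(2).

If a component at $v$ is deleted, the clasper at $v$ acquires a trivial leaf.
Hence the contributions of proper sublinks cancel in pairs, and
$x=\sum_I(-1)^{\#I}[L_I]$. We have $T_{L_I}=\sum_{v\in I}Y_v$, where $Y_v$ is
the tripod at $v$ with a suitable orientation. Inclusion and exclusion give
$$\sum_I(-1)^{\#I}\,T_{L_I}^{2n}/(2n)!=\prod_vY_v .$$
The diagram $\chi(\prod_vY_v)$ has $3n$ circles with two legs each. Its weight
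is $\pm2^{3n}W_N(\Gamma)$, with a sign independent of $N$. By \eqref{alt} and
Lemma \ref{order}(2),
$$J^\e(x)=\pm\Bigl(\frac{-\e}{4h}\Bigr)^{3n}(2h)^{4n}\,2^{3n}\,W_N(\Gamma)
+O(h^{n+1}),$$
which is the stated formula.
\end{proof}

\begin{lemma}\label{move}
For every knot $K$ there are knots $K_+$ and $K_-$ such that, for both values
of $\e$,
$$J^\e(S^3_{K_\pm,1})-J^\e(S^3_{K,1})
=\pm(2\e h)^n\,W_{1+2\e}(\Gamma)+O(h^{n+1}).$$
\end{lemma}

\begin{proof}
We use a graph clasper in the sense of \cite{H1}. Choose an edge $e$ whose
removal leaves $\Gamma$ connected. For each vertex $v$, place a $Y$-clasper in
$S^3\setminus K$ whose leaves are 0-framed and correspond to the half-edges at
$v$. The two leaves of $e$ are small disjoint meridians of $K$. The two leaves
of any other edge form a Hopf link in a small ball of their own.

Let $M=S^3_{K,1}$, and let $I$ be a nonempty proper set of vertices. Some
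vertex in $I$ is joined to a vertex outside $I$ by an edge other than $e$. When
only the claspers in $I$ are present, the clasper at this vertex has a trivial
leaf and can be removed. Repeating this, we find $M_I=M$.

If $K$ is ignored, the leaves of $e$ are trivial as well. So the same argument
shows that surgery on all the claspers turns $S^3$ into $S^3$. It carries $K$
to a knot $K'$, and $M$ to $S^3_{K',1}$.

In $M$, the two leaves of each edge have linking number $\pm1$, and all other
pairs of leaves have linking number $0$. By Theorem \ref{lmo}(2),
$\Omega(S^3_{K',1})-\Omega(M)$ begins with $\pm\Gamma$. Reversing the clasp of
one Hopf link changes this sign. Theorem \ref{finite}(2) completes the proof.
\end{proof}

We call the passage from $K$ to $K_\pm$ a positive or negative
\emph{$\Gamma$-move}.

\section{Relations at $q=-1$ and $q=\zeta$}

\begin{theorem}\label{low}
Every homology sphere satisfies
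$$c_1^-=c_1^+,\qquad c_2^-=3c_2^+,\qquad c_3^-=9c_3^+ .$$
\end{theorem}

\begin{proof}
Modulo the AS and IHX relations, the connected trivalent graphs of degree $k$
span a one-dimensional space for $k=1,2,3$. By Lemma \ref{values}, $\Theta_k$
is a basis. Write $\log\Omega=z_1\Theta_1+z_2\Theta_2+z_3\Theta_3+\cdots$, and
let $k\le3$.

By Theorem \ref{finite}(1), $J^\e$ modulo $h^{k+1}$ is a linear function of
$\Omega_0,\dots,\Omega_k$. Hence $c_k^\e$ is a polynomial in $z_1,\dots,z_k$.
Replacing $M$ by the connected sum of $r$ copies of $M$ multiplies $c_k^\e$ and
all the $z_j$ by $r$. So $c_k^\e$ is given by the linear part of this
polynomial.

By Theorem \ref{finite}(2) and Lemma \ref{values}, the coefficient of $z_k$ is
$\pm3\cdot2^{k+1}$ in $c_k^+$ and $\pm3^k\cdot2^{k+1}$ in $c_k^-$, with the
same sign. Thus $c_1^+,c_2^+,c_3^+$ are linearly independent, and
$c_k^--3^{k-1}c_k^+$ is a linear combination of the $c_j^+$ with $j<k$.

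Reversing the orientation multiplies $c_j^\e$ by $(-1)^j$, so only indices
$j\equiv k\pmod2$ can appear. This proves the first two relations, and shows
that $c_3^--9c_3^+$ is a constant multiple of $c_1^+$. By Example
\ref{poincare}, the constant is zero.
\end{proof}

The case $k=1$ of the following corollary is Suzuki's conjecture
\cite[Conjecture 3.9]{S}.

\begin{corollary}\label{suzuki}
Let $k\in\{1,2,3\}$. If $\lambda_j(M)=\lambda_j(M')$ for all $j\le k$, then
$J_M-J_{M'}$ is divisible in $\widehat{\Z[q]}$ by
$(q^2-1)^{k-1}(q^4-1)(q^6-1)$.
\end{corollary}

\begin{proof}
Call this polynomial $p$. The difference $J_M-J_{M'}$ vanishes to order $k+1$
at $q=1$, and hence at $q=-1$ by Theorem \ref{low}. The other roots of $p$ are
simple, and the difference vanishes there by Theorem \ref{habiro}(3).

Choose $l$ such that $p$ divides $(q)_l$. Since $(q)_{j}/(q)_l$ is divisible by
$(q)_{j-l}$, we can write $J_M-J_{M'}=g+(q)_l\,g'$ with $g\in\Z[q]$ and
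$g'\in\widehat{\Z[q]}$. Then $g$ vanishes at the roots of $p$ to the required
orders. As $p$ is monic, it divides $g$.
\end{proof}

\begin{theorem}\label{eight}
For every homology sphere $M$ we have
$\zeta^{-\lambda_1(M)}\,\tau_8(M)\in\Z[\sqrt2]$.
\end{theorem}

\begin{proof}
Present $M$ by surgery on a link $L$ with $m$ components and even framings. The
linking matrix is even and unimodular, so its signature is $8\sigma$ for an
integer $\sigma$. Modulo 2, $\sigma$ is the Rokhlin invariant of $M$, which is
$\lambda_C(M)$ by Casson's theorem. In the normalization of Kirby and Melvin
\cite{KM},
$$\tau_8(M)=b^m\,c^{8\sigma}\sum_{1\le\nu_j\le7}[\nu_1]\cdots[\nu_m]\,
J_L(V_{\nu_1},\dots,V_{\nu_m}),$$
where $q^{1/4}=e^{2\pi i/32}$, the number $b$ is real, and
$c=e^{-2\pi i\cdot 18/64}$. Thus $c^{8\sigma}=(-i)^\sigma$.

Since $8$ is divisible by $4$, the spin decomposition of \cite[Section 8]{KM}
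applies (see also \cite[Section 1]{BBL}). It says that the sum may be
restricted to those colorings for which the components with $\nu_j$ even form a
characteristic sublink. The linking matrix is even and invertible modulo 2, so
the only characteristic sublink is the empty one. Hence we may take all $\nu_j$
odd, and the sum is real by Lemma \ref{real}.

Finally $\zeta^{-\lambda_1}=i^{\lambda_C}$, so $\zeta^{-\lambda_1}\tau_8(M)$ is
real. It lies in $\Z[\zeta]$ by Theorem \ref{habiro}(1), and the real elements
of $\Z[\zeta]$ form $\Z[\sqrt2]$.
\end{proof}

\noindent{\it Remark:} With Theorem \ref{habiro}(3), this gives
$\zeta^{-\lambda_1}\tau_8-1\in4\Z+2\sqrt2\,\Z$. Habiro made a conjecture on the
values of $\tau_8$ in \cite[Section 12]{H2}. As we recall it, it is this
statement, so the credit for predicting Theorem \ref{eight} is his. The
symmetry in Lemma \ref{real} is a form of the level-rank self-duality of
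$SO(3)$ at level 3, which appears in physics as a time reversal symmetry
\cite{FCV}.

\section{The congruences for $\lambda_n$}

Let $\Z_p$ denote the $p$-adic integers, and put
$\Lambda=\Z_2[[q-1]]=\Z_2[[q+1]]$. An element $g\in\Lambda$ converges
2-adically at $\pm1$, $i$ and $\zeta$, and it has expansions
$g(\pm e^h)\in\Q_2[[h]]$. Likewise, an element of $\Z_3[[q-1]]$ converges
3-adically at a primitive cube root of unity $\xi$. These values and Taylor
coefficients depend continuously on $g$. Now $J_M$ is a sum
$\sum_kg_k\,(q)_k$ with $g_k\in\Z[q]$, and $\hbar^k$ divides $(q)_k$. So for
$g=\tau(M)$ they coincide with the values and Taylor coefficients of $J_M$.

We will use Weierstrass division in the following form. Let $p\in\Z[q]$ be a
monic polynomial whose roots are eighth roots of unity. Every $g\in\Lambda$ is
congruent modulo $p\Lambda$ to a polynomial of degree less than $\deg p$. In
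particular, if $g$ vanishes at each root of $p$ to the same order as $p$ or
more, then $g\in p\Lambda$. The same holds for cube roots of unity in
$\Z_3[[q-1]]$.

\begin{definition}
Let $E$ be the additive group of all $g\in\hbar^2\Z[[\hbar]]$ such that
\begin{enumerate}
\item[(a)] $g(\xi)=0$ in $\Z_3[\xi]$, and $g(i)=0$ in $\Z_2[i]$;
\item[(b)] $g(\zeta)\in\Z_2[\sqrt2]$;
\item[(c)] if $g(e^h)=g_2h^2+g_3h^3+O(h^4)$, then
$g(-e^h)=3g_2h^2+9g_3h^3+O(h^4)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{inE}
The group $E$ contains $q^{-\lambda_1(M)}\tau(M)-1$ for every homology sphere
$M$, and it contains every $B_n$.
\end{lemma}

\begin{proof}
For $q^{-\lambda_1}\tau-1$, condition (a) follows from Theorem \ref{habiro}(3)
and (b) from Theorem \ref{eight}. Since $\lambda_1=c_1^+=c_1^-$ is even, the
expansion at $q=\e e^h$ is $c_2^\e h^2+c_3^\e h^3+O(h^4)$. So (c) follows from
Theorem \ref{low}.

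Each $B_n$ is divisible by $\br2\br3$, which gives (a). At $q=\zeta$, the
factors $\br1^2$, $\br2\br3$, $\varphi$ and $s$ take the values $-2$,
$-2\sqrt2$, $\sqrt2-1$ and $-\sqrt2$, which gives (b). Modulo $h^4$ we have
$$B_2(e^h)\equiv24h^2,\quad B_2(-e^h)\equiv72h^2,\quad
B_3(e^h)\equiv48h^3,\quad B_3(-e^h)\equiv432h^3,$$
and $B_n(\pm e^h)\equiv0$ for $n\ge4$. This gives (c).
\end{proof}

\begin{lemma}\label{leading}
If $g\in E$ and $g\equiv c\,\hbar^n\pmod{\hbar^{n+1}}$ with $n\ge2$ and
$c\in\Z$, then $d_n$ divides $c$.
\end{lemma}

\begin{proof}
By (a), $g$ is divisible by $(q-1)^n(q^2+q+1)$ in $\Z_3[[q-1]]$. So $3$ divides
$c$.

Let $r=\min(n,4)$. By (c), $g$ vanishes to order at least $r$ at $q=-1$.
Together with (a), this gives
$$g=(q-1)^n(q+1)^r(q^2+1)\,f,\qquad f\in\Lambda .$$
Hence $c=2^{r+1}f(1)$, which proves the lemma unless $n$ is odd and $n\ge5$.

In the remaining case we must show that $f(1)$ is even. Let $v$ be the
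valuation of $\Q_2(\zeta)$ with $v(2)=4$. Then $v(\zeta\pm1)=1$ and
$v(i+1)=2$, and all nonzero elements of $\Q_2(\sqrt2)$ have even valuation. If
$f(1)$ were odd, $f$ would be a unit of $\Lambda$, and $v(g(\zeta))=n+6$ would
be odd. This contradicts (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Put $a_1=\lambda_C(M)$ and $g=q^{-6a_1}\tau(M)-1$. Suppose that integers
$a_2,\dots,a_{n-1}$ have been found such that $g-\sum_{2\le k<n}a_kB_k$ is
divisible by $\hbar^n$. This series lies in $E$ by Lemma \ref{inE}. By Lemma
\ref{leading}, its coefficient of $\hbar^n$ is $d_na_n$ for an integer $a_n$.
Subtracting $a_nB_n$ continues the induction. Each $a_n$ is forced by the
coefficient of $\hbar^n$, so the expansion is unique.
\end{proof}

\begin{example}
For the Poincar\'e sphere of Example \ref{poincare},
$$\tau(P)=1-6\hbar+45\hbar^2-464\hbar^3+6224\hbar^4-102816\hbar^5+\cdots,$$
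and $(a_1,\dots,a_5)=(-1,\,1,\,-5,\,42,\,-325)$.
\end{example}

\section{Realization by surgery on knots}

A $\Theta_n$-move changes $\lambda_n$ by $\pm3\cdot2^{n+1}$, which is too
coarse once $n\ge6$. The finer changes come from combinations of moves of lower
degree whose leading terms cancel at $q=1$ but not at $q=-1$. To keep track of
them, put
$$e_k=(q-q^{-1})^k(q+q^{-1}),\qquad\text{so that}\qquad
e_k(\e e^h)=(2\e)^{k+1}h^k+O(h^{k+1}).$$

\begin{lemma}\label{effect}
Let $k\ge4$ and $t=(-3)^{k-4}$. A positive or negative $\Theta_k$-move or
$Q_k$-move adds to $\tau(S^3_{K,1})$ a series $e_kf$ with $f\in\Lambda$, where
$$(f(1),f(-1))=\begin{cases}
\pm(3,\,-81\,t)&\text{for }\Theta_k,\\
\pm(12,\,-504\,t)&\text{for }Q_k.\end{cases}$$
\end{lemma}

\begin{proof}
By Lemma \ref{move}, the change vanishes to order $k$ at $q=\pm1$. In
particular $\lambda_1$ is preserved, so the change vanishes at $\pm i$ by
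Theorem \ref{habiro}(3). It is therefore of the form $e_kf$. For a
$\Gamma$-move, Lemma \ref{move} gives $f(\e)=\pm W_{1+2\e}(\Gamma)/(2\e)$. Now
use Lemma \ref{values}.
\end{proof}

\begin{lemma}\label{mod4}
If $f\in\Lambda$ and $f(\zeta)$ lies in $\Q_2(\sqrt2)$ or in
$i\,\Q_2(\sqrt2)$, then $f(1)\equiv f(-1)\pmod4$.
\end{lemma}

\begin{proof}
Write $f=f_0+f_1q+f_2q^2+f_3q^3+(q^4+1)g$ with $f_j\in\Z_2$ and
$g\in\Lambda$. Since $\sqrt2=\zeta-\zeta^3$ and $i\sqrt2=\zeta+\zeta^3$, the
hypothesis forces $f_3=\pm f_1$. Also $g(1)\equiv g(-1)\pmod2$. So
$f(1)-f(-1)=2(f_1+f_3)+2(g(1)-g(-1))$ is divisible by 4.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
We may assume that $n\ge4$. Put
$$F=q^{6a_1}\Bigl(1+\sum_{k=2}^na_kB_k\Bigr),\qquad p=(q-1)^{n+1}(q^4+1).$$
We show by induction on $k=4,\dots,n+1$ that there is a knot $K$ with
\begin{equation}\label{induction}
F-\tau(S^3_{K,1})\in e_k\Lambda+p\Lambda .
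\end{equation}
For $k=n+1$ this gives $\tau(S^3_{K,1})\equiv F\pmod{\hbar^{n+1}}$, which is
the assertion of the theorem.

By Casson's surgery formula, some connected sum $K$ of trefoils and
figure-eight knots has $\lambda_C(S^3_{K,1})=a_1$. By Lemmas \ref{move} and
\ref{values}, a $\Theta_2$-move changes $\tau$ by $\pm24\hbar^2+\cdots$, and a
$\Theta_3$-move changes it by $\pm48\hbar^3+\cdots$. Using these moves in turn,
we arrange that $a_j(S^3_{K,1})=a_j$ for $j\le3$. For $j\ge4$ we have
$B_j\in\hbar^{j-4}e_4\Lambda$. So Theorem \ref{main}(1) gives
\eqref{induction} for $k=4$.

Now let $4\le k\le n$, and suppose that
$$F-\tau(S^3_{K,1})=e_kf+pg,\qquad f,g\in\Lambda .$$
Then $\lambda_1(S^3_{K,1})=6a_1$, so the left side lies in $q^{6a_1}E$ by Lemma
\ref{inE}. This has two consequences for $f$.

First, the left side is congruent to $2^{k+1}f(1)\hbar^k$ modulo
$\hbar^{k+1}$. By Lemma \ref{leading}, $2^{k+1}f(1)$ is an ordinary integer
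divisible by 3. As $f(1)\in\Z_2$, it follows that $f(1)=3l$ with $l\in\Z$.

Second, $p(\zeta)=0$, and both $\zeta^{6a_1}$ and $e_k(\zeta)$ are powers of
$i$ times nonzero elements of $\Q(\sqrt2)$. So condition (b) and Lemma
\ref{mod4} give $f(-1)\equiv3l\pmod4$. Since $t=(-3)^{k-4}\equiv1\pmod 4$, we
get $f(-1)+81tl\in4\Z_2$.

The number $180t$ is 4 times an odd integer. So there is $l'\in\Z$ such that
$$f(-1)+81tl+180tl'\in2^{n+2}\Z_2 .$$
Apply $l-4l'$ moves of type $\Theta_k$ and $l'$ moves of type $Q_k$, where a
negative number calls for negative moves. By Lemma \ref{effect}, the resulting
knot $K'$ satisfies $F-\tau(S^3_{K',1})=e_k\tilde f+pg$ with
\begin{align*}
\tilde f(1)&=3l-3(l-4l')-12l'=0,\\
\tilde f(-1)&=f(-1)+81t(l-4l')+504tl'\in2^{n+2}\Z_2 .
\end{align*}
Now $p(1)=0$ and $p(-1)=\pm2^{n+2}$. Hence $\tilde f-cp$ vanishes at $q=\pm1$
for some $c\in\Z_2$, and so it is divisible by $q-q^{-1}$. Thus
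$e_k\tilde f\in e_{k+1}\Lambda+p\Lambda$, which is \eqref{induction} for $k+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{single}]
The case $n=1$ is clear. Let $n\ge2$. By Theorem \ref{main}, the values of
$\lambda_n$ on homology spheres with $\lambda_C=a$ form the coset
$\binom{6a}n+H_{n,a}$. Here $H_{n,a}\subset\Z$ is generated by the coefficients
of $\hbar^n$ in the series $q^{6a}B_j$, and it contains $d_n$. Modulo
$\hbar^6$,
\begin{gather*}
B_2\equiv24\hbar^2-24\hbar^3+98\hbar^4-172\hbar^5,\qquad
B_3\equiv48\hbar^3+24\hbar^4+196\hbar^5,\\
B_4\equiv96\hbar^4-192\hbar^5,\qquad B_5\equiv192\hbar^5.
\end{gather*}
So for $n=2,3,4,5$ and every $a$, the group $H_{n,a}$ is $24\Z$, $24\Z$, $2\Z$,
$4\Z$, respectively.

The number $\binom{6a}2=3a(6a-1)$ runs through all multiples of 3 modulo 24.
The number $\binom{6a}3=2a(3a-1)(6a-1)$ is divisible by 4, and
$a=0,2,4,-3,-1,1$ give the residues $0,4,\dots,20$ modulo 24. For $a=0,1$, the
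number $\binom{6a}4$ is $0,15$ and the number $\binom{6a}5$ is $0,6$. The
latter is even for all $a$. This settles $n\le5$.

Let $n\ge6$. Modulo 3, \eqref{B} shows that $B_{n-2}$ is $\hbar^n$ times a
unit. So $H_{n,a}\not\subset3\Z$ for every $a$. Next choose $j\ge1$ with
$4j+2\le n\le4j+5$. Put $B=B_2$ if $j=1$, and $B=B_{4j-4}$ otherwise. Modulo 2,
\eqref{B} gives
$$B\equiv\hbar^{4j+2}+\hbar^{4j+3}+\cdots,\qquad
q^6B-B\equiv\hbar^{4j+4}+\hbar^{4j+5}+\cdots .$$
So one of $H_{n,0}$ and $H_{n,1}$ contains an odd number. That group also
contains $192$ and a number prime to 3, so it is $\Z$.
\end{proof}

\section{Some problems}

\noindent{\bf Problem 1:} Theorem \ref{main} describes the closure of the set
of Ohtsuki series in $\Z[[q-1]]$. It does not say which infinite sequences
$(a_n)$ come from a single manifold, and only countably many do (compare
\cite[Problem 7.31]{O4}). An intermediate problem is to find the closure of
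$\{J_M\}$ in the finer topology of $\widehat{\Z[q]}$. This includes finding the
exact set of values of each $\tau_r$.

\medskip

\noindent{\bf Problem 2:} The invariants $a_n$ are integer valued, any finitely
many of them can be prescribed independently, and $a_1$ is the Casson
invariant. Is $a_2=\bigl(\lambda_2-\binom{\lambda_1}2\bigr)/24$ an algebraic
count of geometric objects? Lin and Wang \cite{LW1} asked this about
$\lambda_2/3$.

\medskip

\noindent{\bf Problem 3:} Takata \cite{Ta} determined the range of the first
three perturbative invariants for every simple Lie algebra. Do the moduli
analogous to $d_n$ remain bounded in that generality?

\end{document}
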